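\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\de}{\overrightarrow{\partial}_e}
\newcommand{\dv}{\overrightarrow{\partial}_v}
\newcommand{\dirp}{\overrightarrow{p}}
\newcommand{\Pn}{\mathcal{P}[n]}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Directed paths between arbitrary subsets of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as and Leader gave lower bounds, in terms of $|A|$ and $|B|$, for the number of edge-disjoint and of vertex-disjoint paths between subsets $A$ and $B$ of the hypercube. Pinto proved their conjectures that the paths can be chosen to be directed when $A$ is a down-set and $B$ is an up-set. We remove the hypothesis on $A$ and $B$. The same bounds hold for directed paths between any two disjoint sets, once their sizes are replaced by local sizes, which equal the true sizes in Pinto's setting. The proofs rest on sharp directed edge and vertex isoperimetric inequalities for arbitrary sets. We also extend Pinto's equality between the directed and undirected path numbers to simultaneous edge and vertex constraints in any finite distributive lattice. Finally, we show that for sets that are not down-sets the exact undirected minimum can fail, even when the local sizes are the true sizes.
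\end{abstract}

\section{Introduction}

The hypercube $Q_n$ is the graph on $\Pn$, the set of subsets of $[n]=\{1,\dots,n\}$, in which $x$ is joined to $x\cup i$ whenever $i\notin x$. (We drop the braces around singletons.) A path is \emph{directed} if each of its steps adds an element. A \emph{down-set} is a family closed under taking subsets, and an \emph{up-set} is one closed under taking supersets. Throughout, $A$ and $B$ are disjoint and non-empty. Unless we say otherwise, a path from $A$ to $B$ has no interior vertex in $A\cup B$.

The sizes of $A$ and $B$ alone cannot guarantee directed paths, since no element of $A$ need lie below an element of $B$. We therefore measure size in a way that respects the order. The \emph{lower size} of $A$ at a vertex $x$, and the \emph{upper size} of $B$ at $x$, are
\[
|A|_x=2^n\max_{U\ni x}\,\min_{D\ni x}\frac{|A\cap U\cap D|}{|U\cap D|},
\qquad
|B|^x=2^n\max_{D\ni x}\,\min_{U\ni x}\frac{|B\cap U\cap D|}{|U\cap D|},
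\]
where $U$ ranges over up-sets and $D$ over down-sets. The function $x\mapsto 2^{-n}|A|_x$ is known in statistics as the isotonic regression of the indicator $\one_A$ (see \cite{bbbb}). Informally, it is the density obtained by spreading the elements of $A$ upwards as evenly as possible. The average of $|A|_x$ over all $x$ is $|A|$.

Call $A$ \emph{bottom-heavy} if $|A\cap D|\geq 2^{-n}|A||D|$ for every down-set $D$, and define \emph{top-heavy} in the same way with up-sets. If $A$ is bottom-heavy then $|A|_x=|A|$ for all $x$, and if $B$ is top-heavy then $|B|^x=|B|$ for all $x$ (see Lemma \ref{regression}). By the Harris--Kleitman inequality \cite{harris,kleitman}, down-sets are bottom-heavy and up-sets are top-heavy. There are many other examples: if $\Pn$ is partitioned into blocks of equal size, each with a least element, then the least elements form a bottom-heavy set.

\subsection{Edge disjoint paths in the cube}

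Let $\partial_e(S,T)$ be the set of edges between $S$ and $T$, and let $\de(S,T)$ be the set of those with lower end in $S$ and upper end in $T$. Put $\partial_e(S)=\partial_e(S,S^c)$ and $\de(S)=\de(S,S^c)$. Define
\[
e(s)=s(n-\log_2 s)\quad (0<s\leq 2^{n-1}),\qquad e(0)=0,\qquad e(2^n-s)=e(s).
\]
The Edge Isoperimetric Inequality of Harper \cite{harperedge}, Lindsey, Bernstein and Hart says that, among sets of a given size, an initial segment of the binary order minimizes $|\partial_e(S)|$. In particular $|\partial_e(S)|\geq e(|S|)$.

Let $p_e(A,B)$ be the maximum number of edge-disjoint paths from $A$ to $B$, and let $\dirp_e(A,B)$ be the corresponding number for directed paths. Bollob\'as and Leader \cite{bl} proved that $p_e(A,B)\geq BL_e(|A|,|B|)$, where
\[
BL_e(s,t)=\min\{e(s),e(t),2^{n-1}\}.
\]
(The last term is a correction made in \cite{pinto}.) They conjectured that the paths can be taken to be directed when $A$ is a down-set and $B$ is an up-set. Pinto proved this in the following form.

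\begin{theorem}[Pinto \cite{pinto}]\label{pintoedge}
If $A$ is a down-set and $B$ is an up-set, then $\dirp_e(A,B)=p_e(A,B)$. Hence $\dirp_e(A,B)\geq BL_e(|A|,|B|)$.
\end{theorem}

Our first result gives this bound with no hypothesis on the two sets.

\begin{theorem}\label{edgepaths}
For all disjoint $A,B\subseteq\Pn$,
\[
\dirp_e(A,B)\geq 2^{-n}\sum_{x\in\Pn}BL_e\big(|A|_x,|B|^x\big).
\]
In particular, $\dirp_e(A,B)\geq BL_e(|A|,|B|)$ if $A$ is bottom-heavy and $B$ is top-heavy.
\end{theorem}

When $|A|=|B|=2^k$ the last bound is $(n-k)2^k$, which is attained when $A=\mathcal{P}[k]$. In this case we can also share the paths equally among their ends, provided they may pass through $A\cup B$.

\begin{corollary}\label{even}
Let $A$ be bottom-heavy and $B$ top-heavy, with $|A|=|B|=2^k$. Then there is a family of edge-disjoint directed paths in which exactly $n-k$ paths start at each vertex of $A$ and exactly $n-k$ end at each vertex of $B$.
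\end{corollary}

Both statements follow from an isoperimetric inequality, proved in Section 2.1.

\begin{theorem}\label{edgeiso}
Every $S\subseteq \Pn$ satisfies $|\de(S)|\geq 2^{-n}\sum_x e(|S|_x)$.
\end{theorem}

Equality holds for every subcube and every up-set. For down-sets the theorem reads $|\partial_e(S)|\geq e(|S|)$.

The closest earlier inequality for arbitrary sets is due to Goldreich, Goldwasser, Lehman, Ron and Samorodnitsky \cite{gglrs}. They showed that $|\de(S)|\geq \operatorname{dist}(S)$, where $\operatorname{dist}(S)$ is the minimum of $|S\triangle U|$ over up-sets $U$. With $f(x)=2^{-n}|S|_x$, the choice $U=\{f>1/2\}$ gives $\operatorname{dist}(S)\leq\sum_x\min\{f(x),1-f(x)\}$. So Theorem \ref{edgeiso} improves their bound by a logarithmic factor in each term of this sum. The factor has to be local: if $S$ consists of one vertex of size $n-1$, then $|\de(S)|=\operatorname{dist}(S)=1$. For other inequalities whose natural directed forms fail, see Dubroff, Nadimpalli and Narayanan \cite{dnn}.

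For general sizes, $BL_e$ is a little smaller than the exact minimum of $p_e$. It is natural to hope that this exact minimum, or even the equality in Theorem \ref{pintoedge}, also holds for directed paths from bottom-heavy to top-heavy sets. In Section 3.2 we disprove both.

\begin{theorem}\label{example}
Let $k\geq4$, $n=2k$ and $m=2^k+1$. Any two disjoint sets of size $m$ in $Q_n$ are joined by at least $km+k-3$ edge-disjoint paths. However, there are a bottom-heavy set $A$ and an up-set $B$, disjoint and of size $m$, with
\[
\dirp_e(A,B)\leq km<BL_e(m,m)+2.
\]
\end{theorem}

Thus for these sizes Theorem \ref{edgepaths} is within an additive $2$ of the truth, while the undirected minimum is larger by an unbounded amount. We do not determine the exact directed minimum for every pair of sizes.

\subsection{Vertex disjoint paths in the cube}

Let $\dv(S)$ be the set of vertices outside $S$ that have a lower neighbour in $S$. For $s=\sum_{i=0}^k\binom ni+\alpha\binom n{k+1}$, with $0\leq k\leq n$ and $0\leq\alpha<1$, put
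\[
b(s)=(1-\alpha)\binom n{k+1}+\alpha\binom n{k+2},
\]
and put $b(0)=0$. (A local size is always $0$ or at least $1$.) By Harper's Vertex Isoperimetric Inequality \cite{harpervertex}, a set of size $s$ has at least $b(s)$ neighbours outside itself.

Let $p_v(A,B)$ be the maximum number of paths from $A$ to $B$ with disjoint interiors, and define $\dirp_v(A,B)$ in the same way for directed paths. Bollob\'as and Leader \cite{bl} proved that $p_v(A,B)\geq BL_v(|A|,|B|)$, where $BL_v(s,t)=\min\{b(s),b(t)\}$. Again Pinto proved their conjectured directed version.

\begin{theorem}[Pinto \cite{pinto}]\label{pintovertex}
If $A$ is a down-set and $B$ is an up-set, then $\dirp_v(A,B)=p_v(A,B)$. Hence $\dirp_v(A,B)\geq BL_v(|A|,|B|)$.
\end{theorem}

In Section 2.2 we prove the analogues of Theorems \ref{edgepaths} and \ref{edgeiso}.

\begin{theorem}\label{vertexpaths}
For all disjoint $A,B\subseteq\Pn$,
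\[
\dirp_v(A,B)\geq 2^{-n}\sum_{x\in\Pn}BL_v\big(|A|_x,|B|^x\big).
\]
In particular, if $A$ is bottom-heavy, $B$ is top-heavy and $|A|=|B|=\sum_{i=0}^k\binom ni$, then $\dirp_v(A,B)\geq\binom n{k+1}$.
\end{theorem}

\begin{theorem}\label{vertexiso}
Every $S\subseteq \Pn$ satisfies $|\dv(S)|\geq 2^{-n}\sum_x b(|S|_x)$.
\end{theorem}

Theorem \ref{vertexiso} holds with equality for every Hamming ball about $\emptyset$ and every up-set. The directed Margulis inequality of Chakrabarty and Seshadhri \cite{cs} and the directed Talagrand inequality of Khot, Minzer and Safra \cite{kms} (see also \cite{prw}) give $|\dv(S)|=\Omega(\operatorname{dist}(S)/\sqrt n)$. By concavity, Theorem \ref{vertexiso} gives $|\dv(S)|\geq 2^{1-n}b(2^{n-1})\operatorname{dist}(S)$, and for odd $n$ this constant is best possible. The inequalities of \cite{cs,kms,prw} also relate the edge and vertex boundaries to each other, which ours do not. Lehman and Ron \cite{lr}, and Chakrabarty and Seshadhri \cite{csrouting}, find disjoint directed paths in a different situation, between matched sets lying in two levels of the cube.

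Finally we return to down-sets and up-sets, where the equalities in Theorems \ref{pintoedge} and \ref{pintovertex} are two cases of one statement. We regard a finite lattice as a graph via its Hasse diagram, with edges directed upwards. For positive integers $c$ and $d$, let $p_{c,d}(A,B)$ be the maximum number of paths from $A$ to $B$, repetitions allowed, such that each edge lies in at most $c$ of them and each vertex outside $A\cup B$ in at most $d$. Define $\dirp_{c,d}(A,B)$ likewise. In the cube, $p_e=p_{1,n}$ and $p_v=p_{1,1}$.

\begin{theorem}\label{lattice}
Let $A$ be a down-set and $B$ a disjoint up-set in a finite distributive lattice. Then $\dirp_{c,d}(A,B)=p_{c,d}(A,B)$ for all $c$ and $d$.
\end{theorem}

This covers all grids, for example. Its proof, in Section 3.1, adapts Pinto's compressions. The proofs of the other results do not use them.

\section{Directed Isoperimetric Inequalities and Directed Paths}

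As in \cite{bl,pinto}, we pass from paths to cuts. A \emph{cut} is a pair $(X,Y)$ with $A\subseteq X\subseteq Y\subseteq B^c$, and its \emph{cost} is
\[
\operatorname{cost}(X,Y)=c\,|\de(X,Y^c)|+d\,|Y\setminus X|.
\]

\begin{lemma}\label{cuts}
The number $\dirp_{c,d}(A,B)$ is the least cost of a cut. The same holds for $p_{c,d}(A,B)$ with $\partial_e$ in place of $\de$. Moreover, $\dirp_e(A,B)$ and $p_e(A,B)$ are the minima of $|\de(S)|$ and $|\partial_e(S)|$ respectively over $A\subseteq S\subseteq B^c$.
\end{lemma}

\begin{proof}
By the integral Max-Flow-Min-Cut Theorem, $\dirp_{c,d}(A,B)$ is the minimum of $c|F|+d|C|$ over sets $F$ of edges and $C\subseteq(A\cup B)^c$ of vertices that together meet every directed path from $A$ to $B$. A cut provides such a pair, namely $F=\de(X,Y^c)$ and $C=Y\setminus X$. Conversely, given $F$ and $C$, let $X$ be the set of vertices that can be reached from $A$ avoiding them, and let $Y=X\cup C$. Then $\de(X,Y^c)\subseteq F$. The other statements follow in the same way.
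\end{proof}

A set $R\subseteq\Pn$ is \emph{convex} if $x\subseteq y\subseteq z$ and $x,z\in R$ imply $y\in R$. Down-sets and up-sets \emph{of $R$} are taken in the induced order, and they are again convex. For a function $h$ we write $h(E)=\sum_{x\in E}h(x)$. We say that $h$ is \emph{bottom-heavy on $R$ with mean $p$} if $h(R)=p|R|$ and $h(D)\geq p|D|$ for every down-set $D$ of $R$. Taking complements, we then have $h(U)\leq p|U|$ for every up-set $U$ of $R$. The \emph{regression} of $h$ on $R$ is
\[
h^*(x)=\max_{U\ni x}\,\min_{D\ni x}\frac{h(U\cap D)}{|U\cap D|},
\]
where $U$ and $D$ range over the up-sets and down-sets of $R$. The following facts are standard \cite{bbbb}, and we include the short proof.

\begin{lemma}\label{regression}
Let $h^*$ be the regression of $h$ on a convex set $R$.
\begin{enumerate}
\item[(i)] The function $h^*$ is increasing, and the maximum and minimum defining it may be interchanged. Each level set $\{h^*=t\}$ is convex, and $h$ is bottom-heavy on it with mean $t$. Hence $h(E)=h^*(E)$ if $E$ is a union of level sets, and $h(D)\geq h^*(D)$ if $D$ is a down-set of $R$.
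\item[(ii)] If $h(D)\geq t|D|$ for all down-sets $D$ of $R$, then $h^*\geq t$. If $h(U)\leq t|U|$ for all up-sets $U$ of $R$, then $h^*\leq t$.
\item[(iii)] No value of $h^*$ decreases if $h$ is increased, or if $R$ is replaced by one of its down-sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_1$ be the least mean of $h$ on a non-empty down-set of $R$. Since $h(D\cup D')+h(D\cap D')=h(D)+h(D')$, the down-sets with mean $t_1$ are closed under union. Let $E_1$ be the largest. Then $h$ is bottom-heavy on $E_1$, and its mean on every non-empty down-set of $R\setminus E_1$ exceeds $t_1$. Repeating this in $R\setminus E_1$, we partition $R$ into convex sets $E_1,\dots,E_m$, on which $h$ is bottom-heavy with means $t_1<\dots<t_m$. Each $E_1\cup\dots\cup E_j$ is a down-set of $R$.

Let $x\in E_j$. The choice $U=E_j\cup\dots\cup E_m$ makes the ratio defining $h^*(x)$ at least $t_j$ for every $D$. The choice $D=E_1\cup\dots\cup E_j$ makes it at most $t_j$ for every $U$. So $h^*(x)=t_j$, which gives (i). For (ii), apply the hypotheses to $E_1$ and $E_m$. Part (iii) can be read off from the definition.
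\end{proof}

On the whole cube we have $|A|_x=2^n\one_A^*(x)$, and part (i) gives $|B|^x=2^n-|B^c|_x$. By part (iii),
\begin{equation}\label{sandwich}
|A|_x\leq |S|_x\leq 2^n-|B|^x\qquad\text{whenever } A\subseteq S\subseteq B^c.
\end{equation}
By \emph{reflection} we mean the map $x\mapsto[n]\setminus x$, which reverses the order.

\subsection{Edge version}

Put $\phi(t)=2^{-n}e(2^nt)$, so that $\phi(t)=\phi(1-t)=t\log_2(1/t)$ for $0<t\leq1/2$. We use an averaging form of the sorting operation of \cite{gglrs}, which is also a one-coordinate step of the directed heat process studied by Fei and Ferreira Pinto \cite{fei}. Averaging need not produce the regression, but it produces an increasing function, and that is enough.

\begin{lemma}\label{edgelemma}
Let $R$ be convex, let $S\subseteq R$, and suppose that $\one_S$ is bottom-heavy on $R$ with mean $p$. Then $|\de(S,R\setminus S)|\geq\phi(p)|R|$.
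\end{lemma}

\begin{proof}
We may assume that $0<p<1$. Let $U$ be the set of vertices outside $R$ that lie above some vertex of $R$, and let $T=S\cup U$. By convexity $U$ is an up-set, and $\de(T)=\de(S,R\setminus S)$.

Start with $g=\one_T$. For $i=1,\dots,n$ in turn, on each edge $\{x,x\cup i\}$ with $g(x)>g(x\cup i)$, replace both values by their average. On every edge in direction $i$, this step sends the pair of values $(u,v)$ to
\[
\Big(\min\Big\{u,\frac{u+v}2\Big\},\ \max\Big\{v,\frac{u+v}2\Big\}\Big).
\]
Both entries are increasing functions of $(u,v)$. So step $i$ makes $g$ increasing in direction $i$, and keeps it increasing in the earlier directions. Throughout, $0\leq g\leq1$, the sum of $g$ is $|T|$, we have $g>0$ on $T$, and $g=1$ on $U$. The final $g$ is therefore increasing, with $g(R)\leq|S|$.

Consider $\Lambda=\sum_{x\in T}\log_2(1/g(x))$, which is initially $0$. Suppose the values $u>v$ on an edge are replaced by $w=(u+v)/2$. If both ends are in $T$, then $\Lambda$ changes by $\log_2(uv/w^2)\leq0$. If the lower end is not in $T$, then $\Lambda$ does not increase. Otherwise the edge is in $\de(T)$, and $\Lambda$ changes by $\log_2(u/w)\leq1$. Each edge is treated once, so at the end $\Lambda\leq|\de(T)|$.

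On $R$, the final $g$ is a non-negative combination of indicators of up-sets of $R$. Since $\one_S$ is bottom-heavy, $g(S)\leq p\,g(R)\leq p|S|$. Jensen's inequality now gives
\[
|\de(S,R\setminus S)|\geq\sum_{x\in S}\log_2\frac1{g(x)}\geq|S|\log_2\frac{|S|}{g(S)}\geq|R|\,p\log_2\frac1p.
\]
After reflection, the indicator of $R\setminus S$ is bottom-heavy with mean $1-p$, and it has the same boundary edges. So the bound also holds with $1-p$ in place of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{edgeiso}]
Apply Lemma \ref{edgelemma} in each level set of $\one_S^*$, and add.
\end{proof}

\begin{proof}[Proof of Theorem \ref{edgepaths}]
Let $A\subseteq S\subseteq B^c$. The function $e$ is increasing on $[0,2^{n-2}]$, is at least $2^{n-1}$ on $[2^{n-2},3\cdot2^{n-2}]$, and is symmetric about $2^{n-1}$. So \eqref{sandwich} gives $e(|S|_x)\geq BL_e(|A|_x,|B|^x)$ for every $x$. Now use Theorem \ref{edgeiso} and Lemma \ref{cuts}.
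\end{proof}

\begin{proof}[Proof of Corollary \ref{even}]
Join a source to each vertex of $A$, and each vertex of $B$ to a sink, by arcs of capacity $n-k$. Give each directed edge of the cube capacity $1$. By the Max-Flow-Min-Cut Theorem, it suffices to show that every $S\subseteq\Pn$ satisfies
\[
|\de(S)|\geq(n-k)\big(|A\cap S|-|B\cap S|\big).
\]
Let $f=\one_S^*$ and $\alpha=2^{k-n}\leq1/2$. Put $D=\{f<\alpha\}$ and $U=\{f>1-\alpha\}$. Then
\begin{align*}
|A\cap S|&\leq|S\cap D|+|A\setminus D|\leq f(D)+\alpha(2^n-|D|),\\
|B\cap S|&\geq|B\cap U|-|U\setminus S|\geq\alpha|U|-(1-f)(U).
\end{align*}
Hence $|A\cap S|-|B\cap S|\leq\sum_x\min\{f(x),1-f(x),\alpha\}$. Since $\phi$ is concave on $[0,1/2]$ and $\phi(\alpha)=(n-k)\alpha\leq\phi(1/2)$, we have $\phi(t)\geq(n-k)\min\{t,1-t,\alpha\}$ for all $t$. Theorem \ref{edgeiso} completes the proof.
\end{proof}

\subsection{Vertex version}

Here we work with functions rather than sets, following the fractional set systems of Bollob\'as and Leader \cite{blfractional}. For $h\colon R\to[0,1]$ and $y\in R$, put $N_Rh(y)=1$ if $h(y)>0$. Otherwise let $N_Rh(y)$ be the largest value of $h$ at a lower neighbour of $y$ in $R$, or $0$ if there is none. Shrinking $R$ cannot increase $N_Rh(y)$.

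For integers $j$, let $P_n(j)=2^{-n}\sum_{i\leq j}\binom ni$, and extend $P_n$ to $\mathbb R$ by linear interpolation. It maps $[-1,n]$ bijectively onto $[0,1]$, and for $n\geq1$ Pascal's rule gives
\begin{equation}\label{pascal}
P_n(\rho)=\tfrac12\big(P_{n-1}(\rho-1)+P_{n-1}(\rho)\big).
\end{equation}
Define $\Gamma_n\colon[0,1]\to[0,1]$ by $\Gamma_n(0)=0$ and $\Gamma_n(P_n(\rho))=P_n(\rho+1)$ for $\rho>-1$. Its slope between $P_n(j-1)$ and $P_n(j)$ is $(n-j)/(j+1)$, for $0\leq j\leq n$. So $\Gamma_n$ is non-decreasing, and is concave on $(0,1]$. Put $I(t)=\Gamma_n(t)-t$. Then $b(s)=2^nI(2^{-n}s)$ whenever $s=0$ or $s\geq1$.

\begin{lemma}\label{vertexlemma}
Let $R\subseteq\Pn$ be convex, and let $h\colon R\to[0,1]$ be bottom-heavy on $R$ with mean $p$. Then $N_Rh(R)\geq\Gamma_n(p)|R|$.
\end{lemma}

Applying this to the level sets of a regression, we get, for every $h\colon R\to[0,1]$ and every union $E$ of level sets of $h^*$,
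\begin{equation}\label{summed}
N_Rh(E)\geq\sum_{x\in E}\Gamma_n(h^*(x)).
\end{equation}
Taking $E=R=\Pn$ and $h=\one_S$ gives Theorem \ref{vertexiso}.

The proof starts from a familiar idea, used for instance by Frankl \cite{frankl} for shadows: the neighbourhood in the upper half of the cube can be bounded either by induction or by copying the lower half. The difficulty is that $h$ need not be bottom-heavy on either half. We therefore choose between the two bounds separately in different regions.

\begin{proof}[Proof of Lemma \ref{vertexlemma}]
We use induction on $n$, the case $n=0$ being trivial. We may assume that $0<p<1$, so $p=P_n(\rho)$ with $-1<\rho<n$. Put
\[
u=P_{n-1}(\rho-1),\qquad v=P_{n-1}(\rho),\qquad w=P_{n-1}(\rho+1),
\]
so that $u<v\leq w$. Let $\delta=(v-u)/2$, $\lambda=(w-v)/(v-u)$ and $p'=\Gamma_n(p)$. By \eqref{pascal},
\[
u=p-\delta,\qquad v=p+\delta,\qquad p'=\tfrac12(v+w)=p+\delta+\lambda\delta.
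\]
We have $\Gamma_{n-1}(v)=w$, and $\Gamma_{n-1}(t)\geq v$ for all $t>u$. (If $\rho\leq0$, then $u=0$ and $\Gamma_{n-1}(t)\geq P_{n-1}(0)\geq v$.) Concavity and monotonicity therefore give
\begin{equation}\label{chord}
\Gamma_{n-1}(t)\geq p'+\lambda\min\{t-p,\delta\}\qquad\text{for }t>u.
\end{equation}

Let $R_0=\{x\subseteq[n-1]:x\in R\}$ and $R_1=\{x\subseteq[n-1]:x\cup n\in R\}$, which are convex, and let $M=R_0\cap R_1$. Write $h_0,h_1$ for the two sections of $h$, write $N_0,N_1$ for those of $N_Rh$, and put $\eta_j=h_j-p$. By convexity, if $x\in R_0$, $y\in R_1$ and $x\subseteq y$, then $x,y\in M$. This has two consequences.
\begin{enumerate}
\item[(a)] If $D_1$ is a down-set of $R_1$, then $D_1\cap M$ is a down-set of $R_0$. If $U_0$ is an up-set of $R_0$, then $U_0\cap M$ is an up-set of $R_1$.
\item[(b)] If $D_0$ and $D_1$ are down-sets of $R_0$ and $R_1$ with $D_1\cap M\subseteq D_0$, then they are the sections of a down-set of $R$. Hence $\eta_0(D_0)+\eta_1(D_1)\geq0$.
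\end{enumerate}
It also shows that $R_0\setminus M$ is an up-set of $R$, and that $R_1\setminus M$ is a down-set of $R_1$.

\emph{The lower section.} Let $f_0$ be the regression of $h_0$ on $R_0$. By (b) and Lemma \ref{regression}(ii), $f_0\geq p$. Let $U=\{f_0>v\}$, an up-set of $R_0$ with $\eta_0(U)\geq\delta|U|$. By \eqref{summed} in dimension $n-1$, together with \eqref{chord},
\begin{equation}\label{part1}
N_0(R_0)\geq p'|R_0|+\lambda\big(\eta_0(R_0\setminus U)+\delta|U|\big).
\end{equation}

\emph{The upper section.} By (a), $R_1\setminus U$ is a down-set of $R_1$. Let $f_1$ be the regression of $h_1$ on $R_1\setminus U$, and split this set into
\[
D=\{f_1\leq u\},\qquad W=\{u<f_1\leq v\},\qquad V=\{f_1>v\}.
\]
Both $D$ and $D\cup W$ are down-sets of $R_1$, and $\eta_1(D)\leq-\delta|D|$. Put $F=(U\cup D)\cap M$. Then $R_1$ is the disjoint union of $W\cup V$, $D\setminus M$ and $F$, and we treat these in turn. On the first, induction and \eqref{chord} give
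\begin{equation}\label{part2}
N_1(W\cup V)\geq p'|W\cup V|+\lambda\big(\eta_1(W)+\delta|V|\big).
\end{equation}
Every down-set of $D\setminus M$ is a down-set of $R_1$ that misses $M$. So by (b), the regression of $h_1$ on $D\setminus M$ is at least $p$. Induction and \eqref{chord} give
\begin{equation}\label{part3}
N_1(D\setminus M)\geq p'|D\setminus M|.
\end{equation}
On $F$ we use $N_1\geq h_0$. Since $U\setminus M$ is an up-set of $R$, we have $\eta_0(U\setminus M)\leq0$, and so $\eta_0(U\cap M)\geq\delta|U|$. By (a) and (b), $\eta_0(D\cap M)\geq-\eta_1(D)\geq\delta|D|$. Hence $\eta_0(F)\geq\delta|F|$, and
\begin{equation}\label{part4}
N_1(F)\geq(p+\delta)|F|=p'|F|-\lambda\delta|F|.
\end{equation}

Adding \eqref{part1}--\eqref{part4}, and using $|F|\leq|U|+|D|$, we obtain
\begin{align*}
N_Rh(R)-p'|R|&\geq\lambda\big(\eta_0(R_0\setminus U)+\eta_1(W)-\delta|D|\big)\\
&\geq\lambda\big(\eta_0(R_0\setminus U)+\eta_1(D\cup W)\big).
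\end{align*}
The last expression is non-negative by (b).
\end{proof}

To deduce the result on paths we need one more step. In some parts of the cube a cut should be estimated from the side of $A$, and in others from the side of $B$. A fractional set lets us pass from one to the other without loss.

\begin{proof}[Proof of Theorem \ref{vertexpaths}]
Let $q=P_n(n/2-1)$. Since $P_n(\rho)+P_n(n-1-\rho)=1$, we have $\Gamma_n(q)=1-q$. By the unimodality of the binomial coefficients, $I$ is non-decreasing on $[0,q]$ and attains its maximum at $q$.

By Lemma \ref{cuts} there is a cut $(X,Y)$ with $\dirp_v(A,B)=|Y\setminus X|+|\de(X,Z)|$, where $Z=Y^c$. Let $X_1$ be the set of vertices of $X$ with an upper neighbour in $Z$, and let $X_0=X\setminus X_1$. For $R\subseteq\Pn$, put
\[
\kappa(R)=|R\cap(Y\setminus X)|+|\de(R\cap X,Z)|.
\]
This is additive in $R$, and $\kappa(\Pn)=\dirp_v(A,B)$.

Suppose that $R$ is convex, and that $h$ is bottom-heavy on $R$ with mean $t$ and satisfies $\one_{X_0}\leq h\leq\one_X$. We claim that
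\begin{equation}\label{claim}
\kappa(R)\geq I(t)|R|.
\end{equation}
Indeed, $N_Rh-h$ vanishes on $X_0$, is at most $1-h$ on $X_1$, and is at most $1$ on $Y\setminus X$. At a vertex of $Z$, it is at most the sum of $h$ over the lower neighbours in $R\cap X_1$. A vertex $x\in R\cap X_1$ with $r\geq1$ upper neighbours in $Z$ thus accounts for at most $1-h(x)+rh(x)\leq r$. So $N_Rh(R)-h(R)\leq\kappa(R)$, and \eqref{claim} follows from Lemma \ref{vertexlemma}.

We now split the cube into three parts. Let $f$ be the regression of $\one_X$ on $\Pn$, and let $L=\{f<q\}$. Applying \eqref{claim} to the level sets in $L$, and using \eqref{sandwich}, we get
\begin{equation}\label{low}
\kappa(L)\geq\sum_{x\in L}I(f(x))\geq2^{-n}\sum_{x\in L}b(|A|_x).
\end{equation}

Consider the functions $h$ on the up-set $L^c$ such that $\one_{X_0}\leq h\leq\one_X$ and $h(D)\geq q|D|$ for all down-sets $D$ of $L^c$. By Lemma \ref{regression}(i), $\one_X$ is one of them. Choose one with $h(L^c)$ least. Its regression $h^*$ on $L^c$ is at least $q$. Let $T=\{h^*=q\}$ and $U=\{h^*>q\}$. By \eqref{claim},
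\begin{equation}\label{middle}
\kappa(T)\geq I(q)|T|\geq2^{-n}\sum_{x\in T}b(|A|_x).
\end{equation}

Every down-set $D$ of $L^c$ that meets $U$ has $h(D)\geq h^*(D)>q|D|$. So the minimality of $h$ forces $h=\one_{X_0}$ on $U$. Now let $D$ be a down-set of $U$. Every down-set of $D$ has mean at least $q$ under $h$, so \eqref{summed} gives $N_Dh(D)\geq\Gamma_n(q)|D|=(1-q)|D|$. But $N_Dh$ vanishes on $Z$, by the definition of $X_0$. Hence $|Z\cap D|\leq q|D|$.

Let $z$ be the regression of $\one_Z$ on $U$ with respect to the reversed order. What we have just proved gives $z\leq q$, by Lemma \ref{regression}(ii). Since $B\subseteq Z$ and $U$ is an up-set of $\Pn$, Lemma \ref{regression}(iii) gives $z(x)\geq2^{-n}|B|^x$. By the reflection of \eqref{summed}, at least $\sum_{x\in U}I(z(x))$ vertices of $U\setminus Z$ have an upper neighbour in $Z$. Each of them lies in $Y\setminus X$ or in $X_1$, and so contributes at least $1$ to $\kappa(U)$. Therefore
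\begin{equation}\label{high}
\kappa(U)\geq\sum_{x\in U}I(z(x))\geq2^{-n}\sum_{x\in U}b(|B|^x).
\end{equation}
Adding \eqref{low}, \eqref{middle} and \eqref{high} completes the proof.
\end{proof}

\section{Pinto's Equalities}

In this section we extend the equalities of Theorems \ref{pintoedge} and \ref{pintovertex}, and then show that the first of them fails for bottom-heavy sets.

\subsection{Distributive lattices}

By Birkhoff's representation theorem, a finite distributive lattice is isomorphic to the family $L\subseteq\Pn$ of order ideals of a partial order on $[n]$. This family is closed under union and intersection, and its Hasse diagram is the subgraph of $Q_n$ that it induces.

Pinto's two compressions make sense in $L$. Given $S\subseteq L$ and $i\in[n]$, consider the edges $\{x,x\cup i\}$ of $L$ with $x\notin S$ and $x\cup i\in S$. Form $C_i(S)$ by deleting their upper ends from $S$, and form $D_i(S)$ by adding their lower ends to $S$. Both operators preserve inclusion and fix down-sets. So if $A$ is a down-set and $B$ is an up-set, applying either operator to both members of a cut gives a cut.

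\begin{lemma}\label{compress}
For all $X\subseteq Y\subseteq L$ and all $i$,
\[
\operatorname{cost}(C_i(X),C_i(Y))+\operatorname{cost}(D_i(X),D_i(Y))\leq2\operatorname{cost}(X,Y).
\]
\end{lemma}

\begin{proof}
We have $|C_i(S)|+|D_i(S)|=2|S|$ for every $S$, so the vertex terms balance. It remains to count the edges of $\de(X,Y^c)$, which we call \emph{cut edges}.

Neither compression creates a cut edge $\{x,x\cup i\}$. If $x\in C_i(X)$ and $x\cup i\notin C_i(Y)$, then $x\in X\subseteq Y$, and so $x\cup i\notin Y$. If $x\in D_i(X)$ and $x\cup i\notin D_i(Y)$, then $x\cup i$ lies outside $Y\supseteq X$, and so $x\in X$.

Now take an edge $\{x,y\}$ with $y=x\cup j$ and $j\neq i$. It can become a cut edge only if $x$ is the lower end, or $y$ is the upper end, of an edge of $L$ in direction $i$. In the first case $y\cup i=y\cup(x\cup i)\in L$. In the second, $x\setminus i=x\cap(y\setminus i)\in L$. So the edge lies in a square of $L$ with directions $i$ and $j$.

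Consider the two edges in direction $j$ of such a square. Let $\xi_0,\xi_1$ be the values of $\one_X$ at their lower ends, and let $\zeta_0,\zeta_1$ be the values of $\one_Y$ at their upper ends, the index $1$ marking the edge whose ends contain $i$. Before compression, they include $r=(\xi_0-\zeta_0)_++(\xi_1-\zeta_1)_+$ cut edges. The numbers after $C_i$ and after $D_i$ add up to
\[
r+(\xi_0\wedge\xi_1-\zeta_0\wedge\zeta_1)_++(\xi_0\vee\xi_1-\zeta_0\vee\zeta_1)_+.
\]
The last two terms vanish unless $\xi_0=\xi_1=1$ or $\zeta_0=\zeta_1=0$, and in those cases their sum is $r$. So the total is at most $2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
Among the cuts of least cost, choose $(X,Y)$ with $|X|+|Y|$ greatest. By Lemma \ref{compress}, $(D_i(X),D_i(Y))$ also has least cost, so $D_i$ fixes $X$ and $Y$. This holds for every $i$, so $X$ and $Y$ are down-sets. Hence $\partial_e(X,Y^c)=\de(X,Y^c)$, and Lemma \ref{cuts} gives $p_{c,d}(A,B)\leq\dirp_{c,d}(A,B)$. The reverse inequality is trivial.
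\end{proof}

\subsection{Bottom-heavy sets}

\begin{proof}[Proof of Theorem \ref{example}]
For the first statement, Lemma \ref{cuts} and complementation show that it suffices to bound $|\partial_e(S)|$ when $m\leq|S|\leq2^{n-1}$. The initial segment of the binary order of size $m$ is $\mathcal{P}[k]\cup\{\{k+1\}\}$, and it has $km+k-2$ boundary edges. If $|S|>m$, then $|\partial_e(S)|\geq\min\{e(m+1),2^{n-1}\}$ by concavity. Here $2^{n-1}\geq km+k$, and
\begin{align*}
e(m+1)&=k(m+1)-(m+1)\log_2(1+2^{1-k})\\
&\geq km+k-\frac{2+2^{2-k}}{\ln2}>km+k-4.
\end{align*}
So $|\partial_e(S)|\geq km+k-3$ in all cases.

For the second statement, let $K=2^k$, $z=[2k]\setminus[k]$ and $A=\mathcal{P}[k]\cup\{z\}$. Let $U$ be an up-set, and put $r=|U\cap\mathcal{P}[k]|$. Then $U$ contains the $Kr$ sets $x\cup y$ with $x\in U\cap\mathcal{P}[k]$ and $y\subseteq z$. If $z\notin U$, this gives $|A\cap U|=r\leq|U|/K$. If $z\in U$, then $U$ also contains the other $K-r$ sets $x\cup z$ with $x\subseteq[k]$, and so
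\[
2^{-n}|A||U|\geq\frac{K+1}{K^2}\big((K-1)r+K\big)=r+1+\frac{K-r}{K^2}\geq|A\cap U|.
\]
In both cases $|A\cap U|\leq2^{-n}|A||U|$, so $A$ is bottom-heavy.

Let $B$ be any up-set of size $m$ whose members all have more than $k$ elements. Each vertex of $A$ is the lower end of exactly $k$ edges of $\de(A)$, so $\dirp_e(A,B)\leq km$. Finally,
\[
BL_e(m,m)=km-m\log_2(1+2^{-k})\geq km-\frac{1+2^{-k}}{\ln2}>km-2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{bbbb} R.~E. Barlow, D.~J. Bartholomew, J.~M. Bremner and H.~D. Brunk, \emph{Statistical Inference under Order Restrictions}, Wiley, 1972.

\bibitem{blfractional} B. Bollob\'as and I. Leader, Isoperimetric inequalities and fractional set systems, \emph{J. Combin. Theory Ser. A} 56 (1991), 63--74.

\bibitem{bl} B. Bollob\'as and I. Leader, Matchings and paths in the cube, \emph{Discrete Appl. Math.} 75 (1997), 1--8.

\bibitem{cs} D. Chakrabarty and C. Seshadhri, An $o(n)$ monotonicity tester for Boolean functions over the hypercube, \emph{SIAM J. Comput.} 45 (2016), 461--472.

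\bibitem{csrouting} D. Chakrabarty and C. Seshadhri, Directed hypercube routing, a generalized Lehman--Ron theorem, and monotonicity testing, \emph{ITCS 2025}; arXiv:2409.02206.

\bibitem{dnn} Q. Dubroff, S. Nadimpalli and B. Narayanan, A counterexample to a directed KKL inequality, arXiv:2210.02035.

\bibitem{fei} Y. Fei and R. Ferreira Pinto Jr., On the spectral expansion of monotone subsets of the hypercube, arXiv:2505.02685.

\bibitem{frankl} P. Frankl, A new short proof for the Kruskal--Katona theorem, \emph{Discrete Math.} 48 (1984), 327--329.

\bibitem{gglrs} O. Goldreich, S. Goldwasser, E. Lehman, D. Ron and A. Samorodnitsky, Testing monotonicity, \emph{Combinatorica} 20 (2000), 301--337.

\bibitem{harperedge} L.~H. Harper, Optimal assignments of numbers to vertices, \emph{J. Soc. Indust. Appl. Math.} 12 (1964), 131--135.

\bibitem{harpervertex} L.~H. Harper, Optimal numberings and isoperimetric problems on graphs, \emph{J. Combin. Theory} 1 (1966), 385--393.

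\bibitem{harris} T.~E. Harris, A lower bound for the critical probability in a certain percolation process, \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{kms} S. Khot, D. Minzer and M. Safra, On monotonicity testing and Boolean isoperimetric-type theorems, \emph{SIAM J. Comput.} 47 (2018), 2238--2276.

\bibitem{kleitman} D.~J. Kleitman, Families of non-disjoint subsets, \emph{J. Combin. Theory} 1 (1966), 153--155.

\bibitem{lr} E. Lehman and D. Ron, On disjoint chains of subsets, \emph{J. Combin. Theory Ser. A} 94 (2001), 399--404.

\bibitem{prw} R.~K.~S. Pallavoor, S. Raskhodnikova and E. Waingarten, Approximating the distance to monotonicity of Boolean functions, arXiv:1911.06924.

\bibitem{pinto} T. Pinto, The proofs of two directed paths conjectures of Bollob\'as and Leader, \emph{Combin. Probab. Comput.} (2017); arXiv:1504.07079.

\end{thebibliography}

\end{document}
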